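\documentclass[a4paper,10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\s}{\mathrm{scal}}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\d}{\mathrm{d}}

\newtheorem{lem}{Lemma}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{A direct solution of the Yamabe equation\\ on manifolds of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gro\ss e's existence theorem for the Yamabe equation on open manifolds of bounded geometry. The solution is the weak limit of a minimizing sequence, and of the bounded geometry only the bound on the scalar curvature is used.
\end{abstract}

\section{Introduction}

The Yamabe problem \cite{Ya}, in its variational form, is the following question:

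\medskip
{\it Given a Riemannian manifold $(M,g)$ of dimension $n\geq 3$, is the infimum of its Yamabe functional attained by a smooth positive function?}
\medskip

For closed manifolds the answer is yes, by the work of Trudinger \cite{Tr}, Aubin \cite{Au} and Schoen \cite{Sch}.

To fix the notation, let $p=\frac{2n}{n-2}$ be the critical exponent and let $L=a_n\Delta+\s$ be the conformal Laplacian, where $a_n=4\frac{n-1}{n-2}$ and $\Delta=\d^*\d$. Integrals and the $L^q$-norms $\Vert\cdot\Vert_q$ refer to the volume measure of $g$. We put
\[ E(u,w)=\int_M \big(a_n\langle \d u,\d w\rangle+\s\, uw\big),\qquad E(u)=E(u,u). \]
The \emph{Yamabe invariant} of an open set $\Omega\subset M$ and the bottom of the spectrum of $L$ are
\[ Q(\Omega)=\inf_{u\in C_c^\infty(\Omega)\setminus\{0\}}\frac{E(u)}{\Vert u\Vert_p^2},\qquad
\mu=\inf_{u\in C_c^\infty(M)\setminus\{0\}}\frac{E(u)}{\Vert u\Vert_2^2}. \]
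We abbreviate $Q=Q(M)$ and write $H_1^2$ for the completion of $C_c^\infty(M)$ in the norm $\Vert \d u\Vert_2+\Vert u\Vert_2$. The Euler-Lagrange equation of a normalized positive minimizer is
\begin{equation}\label{el} Lv=Qv^{p-1},\qquad \Vert v\Vert_p=1. \end{equation}
It says that the metric $v^{p-2}g$ has scalar curvature $Q$ and volume one.

On an open manifold, i.e.\ a noncompact one without boundary, a conformal class need not contain a complete metric of constant scalar curvature \cite{Jin}. One can still try to solve \eqref{el}. For this purpose Kim \cite{Kim96,Kim97}, working with positive scalar curvature, introduced the Yamabe invariant at infinity $\ov{Q}$, see Definition \ref{Yainf}. Gro\ss e \cite[Thm.~1]{Gr} solved \eqref{el} on open manifolds of bounded geometry with $\ov{Q}>Q$ and $\mu>0$. Such manifolds have bounded scalar curvature, so her result is contained in the theorem that we prove here:

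\begin{thm}\label{Yam}
Let $(M^n,g)$, $n\geq 3$, be a connected open Riemannian manifold with bounded scalar curvature. If $\ov{Q}>Q$ and $\mu>0$, then \eqref{el} has a smooth positive solution $v\in H_1^2\cap L^\infty$.
\end{thm}

The proof in \cite{Gr} solves weighted subcritical equations by means of compact weighted Sobolev embeddings. It then passes to the limit in the exponent and in the weight, each time with a blow-up analysis. Later, Wei \cite{Wei} obtained bounded positive solutions when the Ricci curvature is bounded, the injectivity radius is positive and $\ov{Q}>\max\{Q,0\}$, with no assumption on $\mu$. His proof uses subcritical Dirichlet problems on an exhaustion and a blow-up analysis in the pointed Cheeger-Gromov topology. The closest direct argument known to us is that of Akutagawa, Carron and Mazzeo \cite{ACM2} for Dirichlet spaces of finite measure. They find a minimizer with the Brezis-Lieb lemma \cite{BL}. They bound it in two stages, first in every $L^q$ by testing with truncated powers and then in $L^\infty$ by heat semigroup estimates.

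Our proof needs no approximating equation, no blow-up analysis and no Brezis-Lieb or concentration-compactness lemma. Nor does it quote a global Sobolev inequality or the value of the sharp Sobolev constant. We take the weak limit $v$ of a nonnegative minimizing sequence and make three observations:
\begin{itemize}
\item[i)] One finite partition of unity shows that $v\neq 0$. It deals with concentration at points and escape to infinity at the same time.
\item[ii)] H\"older's inequality shows that $v$ solves the equation, before we know that $v$ is a minimizer. The equation then forces $\Vert v\Vert_p=1$.
\item[iii)] One inequality between the truncations $(v-k)_+$ shows that $v$ is bounded on all of $M$. After that, only linear regularity theory is required.
\end{itemize}

These steps have well-known ancestors. That a lower order term keeps the weak limit from vanishing is the mechanism of Aubin \cite{Au} and of Brezis and Nirenberg \cite{BN}. Lemma \ref{balls} is standard. Lemma \ref{loc} is Aubin's patching argument, in the form of \cite[Prop.~1.4]{ACM1}, with a neighbourhood of infinity as one of the patches. It uses the IMS localization formula \cite[Sect.~3.1]{CFKS}, which Dietze and Nam \cite{DN} also use to exclude a zero limit for the Sobolev inequality on $\R^n$. Step ii) is an elementary substitute for Ekeland's variational principle as used, e.g., in \cite{FL}. Step iii) is a version of the level set method of De Giorgi and Stampacchia \cite{St}; see \cite{HKWZ} for its use at critical growth. Our contribution is to shorten these arguments and to show that together they give all of Theorem \ref{Yam}.

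Section \ref{prel} contains the inequality behind i), and Section \ref{sol} the rest of the proof. The textbook facts in Appendix \ref{app} are the only results that we quote.

\section{Preliminaries}\label{prel}

From now on $(M,g)$ satisfies the assumptions of Theorem \ref{Yam}, and $\sigma=\sup_M|\s|$. Since $\mu>0$, we have $Q\geq 0$. Moreover,
\[ \mu\Vert u\Vert_2^2\leq E(u)\qquad\text{and}\qquad \big|E(u)-a_n\Vert \d u\Vert_2^2\big|\leq\sigma\Vert u\Vert_2^2, \]
so $E$ is a scalar product on $H_1^2$ whose norm is equivalent to the given one.

\begin{defi}[Kim]\label{Yainf}
The Yamabe invariant at infinity is
\[ \ov{Q}=\sup\{\,Q(M\setminus K)\ |\ K\subset M\text{ compact}\,\}. \]
\end{defi}

Clearly, $\Omega_1\subset\Omega_2$ implies $Q(\Omega_1)\geq Q(\Omega_2)$. For complete $g$ and any $z\in M$, the number $\ov{Q}$ is therefore the limit, as $R\to\infty$, of the invariants of the complements of the balls $B_R(z)$. This is the definition used in \cite{Gr}.

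We first recall that on small scales the Yamabe invariant is the same everywhere.

\begin{lem}\label{balls}
For each $x\in M$ we have $Q(B_r(x))\to Q(\R^n)$ as $r\to 0$.
\end{lem}

\begin{proof}
Define $S(\Omega)$ like $Q(\Omega)$, but with $a_n\Vert \d u\Vert_2^2$ in place of $E(u)$. By H\"older's inequality,
\[ |Q(B_r(x))-S(B_r(x))|\leq\sigma\,\vol(B_r(x))^{2/n}\to 0. \]
In normal coordinates at $x$ we have $g_{ij}=\delta_{ij}+o(1)$ on $B_r(x)$. Hence $S(B_r(x))=(1+o(1))\,S(B_r(0))$, where $B_r(0)$ is the Euclidean ball. Finally, $S(B_r(0))=Q(\R^n)$ for all $r$, because the Euclidean quotient is invariant under dilations.
\end{proof}

Now we fix a number $\Lambda$ with $Q<\Lambda<\ov{Q}$. Note that $\Lambda>0$.

\begin{lem}\label{loc}
We have $Q>0$, and there is a function $0\leq W\in C_c^\infty(M)$ such that all $u\in H_1^2$ satisfy
\begin{align}
Q\Vert u\Vert_p^2&\leq E(u),\label{sob}\\
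\Lambda\Vert u\Vert_p^2&\leq E(u)+\int_M Wu^2.\label{gap}
\end{align}
\end{lem}

\begin{proof}
Choose a compact set $K$ such that $U_0=M\setminus K$ has $Q(U_0)>\Lambda$. Lemma \ref{balls}, applied at a point of $U_0$, gives $Q(\R^n)\geq Q(U_0)>\Lambda$. Applied at the points of $K$, it then shows that $K$ is covered by finitely many relatively compact balls $U_1,\dots,U_N$ with $Q(U_i)>\Lambda$.

Let $\psi_0,\dots,\psi_N$ be a smooth partition of unity subordinate to $U_0,\dots,U_N$, and set
\[ \chi_i=\psi_i\Big(\sum_j\psi_j^2\Big)^{-1/2},\qquad W=a_n\sum_i|\d\chi_i|^2. \]
Outside a compact set, $\chi_0=1$ and the other $\chi_i$ vanish. So $W$ has compact support. Let $u\in C_c^\infty(M)$. From $\sum_i\chi_i^2=1$ and $\sum_i\chi_i\,\d\chi_i=0$ we get
\[ \Lambda\Vert u\Vert_p^2=\Lambda\Big\Vert\sum_i(\chi_iu)^2\Big\Vert_{p/2}
\leq\sum_i\Lambda\Vert\chi_iu\Vert_p^2\leq\sum_iE(\chi_iu)=E(u)+\int_M Wu^2. \]
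The right-hand side is at most $(1+\mu^{-1}\max W)E(u)$. Thus $Q>0$, and $H_1^2$ embeds continuously into $L^p$. Both inequalities now extend from $C_c^\infty(M)$ to $H_1^2$ by density.
\end{proof}

\section{Solving the Euler-Lagrange equation}\label{sol}

We first construct a weak solution and then show that it is bounded.

\begin{lem}\label{weak}
There is a function $0\leq v\in H_1^2$ with $\Vert v\Vert_p=1$ and
\begin{equation}\label{wel} E(v,\phi)=Q\int_M v^{p-1}\phi\qquad\text{for all }\phi\in H_1^2. \end{equation}
\end{lem}

\begin{proof}
Choose $u_j\in H_1^2$ with $\Vert u_j\Vert_p=1$ and $E(u_j)\to Q$. Replacing $u_j$ by $|u_j|$, we may assume $u_j\geq 0$, see (A1). The sequence is bounded in $H_1^2$. By (A2), a subsequence converges to some $v\geq 0$ weakly in $H_1^2$, strongly in $L^2_{loc}$ and $L^{p-1}_{loc}$, and almost everywhere. Fatou's lemma gives $\Vert v\Vert_p\leq 1$. Since $W$ has compact support, we can insert $u_j$ into \eqref{gap} and pass to the limit:
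\[ \int_M Wv^2\geq\Lambda-Q>0. \]
Hence $v\neq 0$.

Let $\phi\in C_c^\infty(M)$ and $t\in\R$. Since $\Vert u_j^{p-1}\Vert_{p/(p-1)}=1$, inequality \eqref{sob} and H\"older's inequality give
\[ E(u_j+t\phi)\geq Q\Vert u_j+t\phi\Vert_p^2\geq Q\Big(\int_M u_j^{p-1}(u_j+t\phi)\Big)^2. \]
We expand, use $\int_M u_j^p=1$ and let $j\to\infty$:
\[ Q+2tE(v,\phi)+t^2E(\phi)\geq Q\Big(1+t\int_M v^{p-1}\phi\Big)^2. \]
This holds for all $t\in\R$, with equality at $t=0$. So both sides have the same derivative at $t=0$, which is \eqref{wel} for $\phi\in C_c^\infty(M)$. By density and $H_1^2\hookrightarrow L^p$, it holds for all $\phi\in H_1^2$.

Taking $\phi=v$, we find $Q\Vert v\Vert_p^2\leq E(v)=Q\Vert v\Vert_p^p$. As $Q>0$, $v\neq 0$ and $p>2$, this implies $\Vert v\Vert_p\geq 1$.
\end{proof}

\begin{lem}\label{bdd}
The function $v$ of Lemma \ref{weak} lies in $L^\infty$.
\end{lem}

\begin{proof}
For $k\geq 1$ put $v_k=(v-k)_+$ and $f(k)=\Vert v_k\Vert_p\leq 1$. Let $1\leq k<l$. By (A1), $v_l\in H_1^2$ and $\langle \d v,\d v_l\rangle=|\d v_l|^2$. Moreover, $vv_l=v_l^2+lv_l$. Thus \eqref{sob} and \eqref{wel} yield
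\[ Qf(l)^2\leq E(v_l)=\int_M\big(Qv^{p-1}-l\,\s\big)v_l\leq(Q+\sigma)\int_{\{v>l\}}v^p, \]
where we used $lv_l\leq v^2\leq v^p$ on $\{v>l\}$. On that set we also have $(1-\frac kl)v\leq v_k$. Therefore, with $C=1+\sigma/Q$,
\begin{equation}\label{levels} \Big(1-\frac kl\Big)^pf(l)^2\leq Cf(k)^p. \end{equation}

The function $f$ is nonincreasing. By dominated convergence it is continuous and tends to zero at infinity. Suppose that $v\notin L^\infty$. Then $f$ is everywhere positive, so there are levels $1=k_0<k_1<\cdots$ with $f(k_j)=2^{-j}f(1)$, and $k_j\to\infty$. For two consecutive levels, \eqref{levels} gives
\[ \Big(1-\frac{k_j}{k_{j+1}}\Big)^p\leq 4Cf(k_j)^{p-2}\leq 4C\,2^{-j(p-2)}. \]
Hence $\sum_j(1-k_j/k_{j+1})<\infty$, and so the infinite product $\prod_j k_j/k_{j+1}$ is positive. But this product telescopes to $\lim_j 1/k_j=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Yam}]
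Lemmas \ref{weak} and \ref{bdd} provide $0\leq v\in H_1^2\cap L^\infty$ with $\Vert v\Vert_p=1$ that weakly solves
\[ a_n\Delta v=Qv^{p-1}-\s\,v. \]
The right-hand side is bounded, so $v\in C^1$ by (A3). As $p-1>1$, the right-hand side is then locally Lipschitz, and (A3) gives $v\in C^2$. Since $a_n\Delta v+\sigma v\geq 0$ and $v\neq 0$, the maximum principle (A4) shows that $v>0$. The map $t\mapsto t^{p-1}$ is smooth on $(0,\infty)$, so repeated use of (A3) gives $v\in C^\infty$.
\end{proof}

\begin{rem}
Noncompactness was used only to find a point in $U_0$. If $M$ is closed and $\ov{Q}$ is read as $Q(\R^n)$, which equals the invariant of the round sphere, the same proof applies with $K=M$ and without $U_0$. It then gives the positive case of Aubin's existence theorem \cite{Au}.
\end{rem}

\begin{appendix}
\section{Sobolev spaces and linear elliptic equations}\label{app}

The following facts hold on every smooth Riemannian manifold of dimension $n\geq 3$. They are the Euclidean results of \cite{GT}, applied in charts. No uniformity over $M$ is needed.

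\begin{itemize}
\item[(A1)] (Truncation, \cite[Sect.~7.4]{GT}) Let $u\in H_1^2$ and $k\geq 0$. Then $|u|$ and $(u-k)_+=\max\{u-k,0\}$ lie in $H_1^2$. Almost everywhere, $\big|\d|u|\big|=|\d u|$ and $\d(u-k)_+=1_{\{u>k\}}\d u$.

(To see that these functions lie in the closure of $C_c^\infty(M)$, apply the same operations to test functions converging to $u$. The results are compactly supported Lipschitz functions that are bounded in $H_1^2$ and converge in $L^2$.)

\item[(A2)] (Rellich-Kondrachov, \cite[Sect.~7.10]{GT}) For compact $K\subset M$ and $1\leq q<p$, the restriction $H_1^2\to L^q(K)$ is compact.

\item[(A3)] (Interior regularity, \cite[Ch.~6, 8 and 9]{GT}) Let $u\in H_1^2$ solve $\Delta u=h$ weakly, and let $0<\gamma<1$. If $h$ is locally bounded, then $u\in C^{1,\gamma}_{loc}$. If $h\in C^{m,\gamma}_{loc}$ for an integer $m\geq 0$, then $u\in C^{m+2,\gamma}_{loc}$.

\item[(A4)] (Strong maximum principle, \cite[Thm.~3.5]{GT}) Let $M$ be connected, and let $0\leq u\in C^2(M)$ satisfy $\Delta u+cu\geq 0$ for a constant $c\geq 0$. Then $u>0$ everywhere or $u\equiv 0$.
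\end{itemize}
\end{appendix}

\end{document}
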